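\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{deff}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{{\rm F}}
\newcommand{\Of}{\mathbb{O}}
\newcommand{\Pf}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mG}{\widetilde{\rm G}}
\newcommand{\mH}{\widetilde{\rm H}}
\newcommand{\mM}{\widetilde{\rm M}}
\newcommand{\I}{{\rm I}}
\newcommand{\A}{{\rm A}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\kx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\roots}{\boldsymbol{\mu}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\oK}{\overline{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wh}{Wh}

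\begin{document}
\title{A short proof of the formula for\\ the Shahidi local coefficients matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n$ not divisible by 4, Szpruch expressed the local coefficients matrix of a genuine principal series representation of the $n$-fold cover of $p$-adic ${\rm SL}_2$ in terms of partial $\gamma$ and $\widetilde\gamma$-factors. We give a short proof of this theorem. The matrix represents a single operator, namely Tate's integral for the $\gamma$-factor with the character replaced by the inducing representation, and its entries are read off from the matrix coefficients of that representation. The same method gives a local proof of the averaging formula and of the explicit formula for the Plancherel measure, valid for all $n$ and all $p$.
\end{abstract}

\section{Introduction}
Let $\mG$ be Kubota's $n$-fold cover of ${\rm SL}_2(\F)$, where $\F$ is a $p$-adic field with $n$ distinct $n$-th roots of unity. Let $(\sigma,V)$ be a genuine irreducible representation of its diagonal torus $\mH$, and let $\psi$ be a non-trivial character of $\F$. The standard intertwining operator
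$$\A_w(\sigma_s):\I(\sigma_s)\to \I\bigl((\sigma_s)^w\bigr)$$
pulls $\psi$-Whittaker functionals back to $\psi$-Whittaker functionals. On both sides these functionals are parameterized by the dual space $V^*$, so one obtains an endomorphism of $V^*$. Szpruch, \cite{Sz19}, calls a matrix of this endomorphism a Shahidi local coefficients matrix, or Slcm. The main theorem of \cite{Sz19}, Theorem 5.12,\footnote{We follow the numbering of the arXiv version. In the journal version this is Theorem 4.12.} computes an Slcm from a Lagrangian decomposition $L=(\oJ,\oK)$ for the Hilbert symbol. For odd $n$ it reads
\begin{equation}\label{intro main}
\tau_L(a,b,\chi,s,\psi)=\gamma_J(1-s,\chi^{-1}\eta_{ab},\psi,ab^{-1}),\qquad a,b\in\oK .
\end{equation}
Here $\chi$ is a character of $\F^*$ describing the central character of $\sigma$, $\eta_x=(x,\cdot)_n$, and the partial $\gamma$-factor $\gamma_J$ is a finite Fourier transform of Tate $\gamma$-factors. For $n\equiv 2\pmod 4$ the metaplectic factor $\widetilde\gamma$ takes the place of $\gamma$. There is no restriction on $p$, $\sigma$ or $\psi$. We reprove this result, in the same generality, as Theorem \ref{main}.

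The case $n=1$ is the basic example of Shahidi's local coefficients, \cite{Sha81}. For covering groups with unramified data, related matrices were computed by Kazhdan and Patterson, \cite{KP}, and by McNamara, \cite{Mc2}. Goldberg and Szpruch, \cite{GoSz}, building on work of Arit\"urk, \cite{Ar}, treated all $\sigma$ when $p\nmid n$. The proof in \cite{Sz19} first transports the intertwining operator and the two bases of Whittaker functionals to a second, scalar valued, model of the principal series. It then takes an integral formula for each entry from \cite{GoSz}, leaving its extension to $p\mid n$ to the reader, and simplifies that formula separately for the two parities of $n$. The later treatments known to us, \cite{GSS} and \cite{Sz24}, adopt this approach or quote its outcome.

Our proof postpones the choice of a model and a basis to the last step. Let $t(z)\in\mH$ be the standard lift of ${\rm diag}(z,z^{-1})$. One relation in $\mG$, in which no root of unity appears, shows that on the open Bruhat cell $\A_w(\sigma_s)$ is a convolution with kernel $\sigma_s(t(z))\,d^*z$. The Jacquet integral is a Fourier transform on the same cell. Hence the endomorphism above is the transpose of
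\begin{equation}\label{intro op}
\Gamma(\sigma,s,\psi)=\int_{\F^*}\sigma\bigl(t(z)\bigr)\,|z|^s\,\psi(z)\,d^*z .
\end{equation}
In the basis attached to $L$, the $(a,b)$ entry of $\sigma(t(z))$ is a character of $\F^*$ (times a Weil index if $n$ is even), cut off to one coset of the preimage $J\subset\F^*$ of $\oJ$. Integrating it gives \eqref{intro main}. The second model and the formula from \cite{GoSz} are not needed, and one computation covers both parities.

The convolution picture is classical for the linear group, see \cite{GGPS} and \cite{Sha84}, and also \cite{GeSa} for the double cover. Testing on functions supported in the open cell is the starting point in \cite{KP}, \cite{GoSz} and \cite{Sz19} as well. What we add is the observation that the linear computation goes through unchanged for $V$-valued functions. We quote only background needed to formulate the results: properties of the Hilbert symbol and the Weil index, the Stone--von Neumann theorem, and the existence of $\gamma$, $\widetilde\gamma$, the intertwining operators and the Plancherel measure.

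The principal application of \eqref{intro main} in \cite{Sz19} concerns the Plancherel measure $\mu_n(\sigma,s)$. It is shown there to be a harmonic mean of Plancherel measures of ${\rm SL}_2(\F)$ or of its double cover, and then, with the help of a global argument of Gao, \cite{Gao}, to be a constant times a quotient of $L$-functions. By applying the convolution formula twice and using the relation $(1-u,u)_n=1$ we prove that
$$\mu_n(\sigma,s)^{-1}={\rm vol}(\Of^*)\int_{\Of\cap\F^{*n}}\chi(u)\,|u|^s\ord(u^{-1}-1)\,d^*u ,$$
where $\Of$ is the ring of integers. Both results follow from this in a few lines, also when $4\mid n$, and the constant comes out in closed form. We claim only the proof of the explicit formula. For $p\nmid n$ it is the main result of \cite{GoSz}, and the constant for quadratic $\chi$ and odd $n$ is evaluated in \cite{Sz24}. See also \cite[\S I.2]{KP} for covers of ${\rm GL}_r$, and \cite{Tang} for a comparison with linear groups by means of Eisenstein series.

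Sections \ref{sec not} and \ref{sec fe} fix notation and recall the partial factors. Section \ref{sec ps} contains the convolution formula. The main theorem is proven in Section \ref{sec slcm}. Section \ref{sec pl}, which is independent of Section \ref{sec slcm} apart from its closing remark, treats the Plancherel measure.

\section{General notation}\label{sec not}
Throughout, $\F$ is a finite extension of $\Q_p$ with ring of integers $\Of$, maximal ideal $\Pf=\varpi\Of$, residue field of order $q$, valuation $\ord$ and absolute value $|x|=q^{-\ord x}$. We fix a non-trivial character $\psi$ of $\F$ and write $\Pf^{e(\psi)}$ for the largest fractional ideal in its kernel. The measure $dx$ is self dual for $\psi$, so that ${\rm vol}(\Of)=q^{e(\psi)/2}$, and $d^*x=|x|^{-1}dx$. Characters of $\F^*$ need not be unitary. For such a character $\chi$ we put $\chi_s=\chi|\cdot|^s$ and write $e(\chi)$ for the exponent of its conductor. The characteristic function of a set $X$ is $\one_X$.

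We fix $n\geq1$ such that the group $\roots_n$ of $n$-th roots of unity in $\F$ has order $n$, and we regard $\roots_n$ as a subgroup of $\C^*$. Put $d=n$ for odd $n$ and $d=n/2$ for even $n$. For $m\mid n$ the Hilbert symbol $(\cdot,\cdot)_m$ is bimultiplicative and anti-symmetric, its kernel is $\F^{*m}$, and
\begin{equation}\label{hilbert}
(-x,x)_m=(1-x,x)_m=1,\qquad (x,y)_n^{n/m}=(x,y)_m ,
\end{equation}
see \cite[Chapter XIV]{Se}. In particular $(x,x)_m=(-1,x)_m$. The normalized Weil index $\gamma_\psi:\F^*/\F^{*2}\to\C^*$ satisfies $\gamma_\psi(xy)=(x,y)_2\gamma_\psi(x)\gamma_\psi(y)$, see the appendix of \cite{Rao}.

\section{Functional equations}\label{sec fe}
The material in this section is known, see \cite{T}, \cite{Sz11} and \cite{Sz19}.

\subsection{Tate integrals}\label{tate int}
Let $\chi$ be a character of $\F^*$. Let $\Phi$ be a function on $\F^*$, with scalar or matrix values, such that $\Phi(cz)=\chi(c)\Phi(z)$ for all $c\in\F^{*n}$. For ${\rm Re}(s)\gg0$ a geometric series gives
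\begin{equation}\label{reg}
\int_{\Pf^k}\Phi(z)|z|^s\,d^*z=\frac{1}{1-\chi_s(\varpi^n)}\int_{\Pf^k\setminus\Pf^{k+n}}\Phi(z)|z|^s\,d^*z .
\end{equation}
We take this as the definition of the left hand side whenever $\chi_s(\varpi^n)\neq1$. The integral of $\Phi(z)|z|^s\phi(z)$, for $\phi$ locally constant on $\F$, is understood accordingly: one uses \eqref{reg} on a ball $\Pf^k$ where $\phi$ is constant, and the ordinary integral, if it converges, outside the ball. The result is independent of $k$ and linear in $\phi$. Set
$$\Ga(s,\Phi)=\int_{\Pf^{-r}}\Phi(z)|z|^s\psi(z)\,d^*z,\qquad r\gg0 .$$
This rational function of $q^{-s}$ does not depend on $r$. Indeed, $\Phi$ is invariant under some $1+\Pf^m$, and $\psi$ has integral zero over $z(1+\Pf^m)$ once $|z|$ is large.

\subsection{The $\gamma$ and $\widetilde\gamma$-factors}
For $\phi\in C_c^\infty(\F)$ put
$$\widehat\phi(x)=\int_\F\phi(y)\psi(xy)\,dy,\qquad \widetilde\phi(x)=\int_{\F^*}\phi(y)\gamma_\psi(xy)^{-1}\psi(xy)\,dy ,$$
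and let $\zeta(s,\chi,\phi)$ be the continuation of $\int\phi(x)\chi_s(x)\,d^*x$. The factors of Tate, \cite{T}, and of Szpruch, \cite{Sz11}, are characterized by
$$\zeta(s,\chi,\widehat\phi)=\gamma(1-s,\chi^{-1},\psi)\,\zeta(1-s,\chi^{-1},\phi),$$
$$\zeta(s,\chi,\widetilde\phi)=\widetilde\gamma(1-s,\chi^{-1},\psi)\,\zeta(1-s,\chi^{-1},\phi).$$
Take $\phi={\rm vol}(\Pf^m)^{-1}\one_{1+\Pf^m}$ with $m$ large. Then $\zeta(1-s,\chi^{-1},\phi)=1$, $\widehat\phi=\psi\cdot\one_{\Pf^{e(\psi)-m}}$ and $\widetilde\phi=\gamma_\psi^{-1}\widehat\phi$. Thus
\begin{equation}\label{gamma int}
\gamma(1-s,\chi^{-1},\psi)=\Ga(s,\chi),\qquad \widetilde\gamma(1-s,\chi^{-1},\psi)=\Ga(s,\chi\gamma_\psi^{-1}).
\end{equation}

\subsection{Partial factors}\label{partial}
Put $\eta_x=(x,\cdot)_d$. A Lagrangian decomposition $L=(\oJ,\oK)$ is a decomposition $\F^*/\F^{*d}=\oJ\times\oK$ in which each factor is its own annihilator under $(\cdot,\cdot)_d$. Such decompositions exist by the structure theorem for alternating forms on finite abelian groups. We fix any one of them and let $J,K\subset\F^*$ be the preimages of $\oJ,\oK$. For $k\in\oK$ the partial $\gamma$-factor of \cite{Sz19} is
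$$\gamma_J(s,\chi,\psi,k)=(\#\oJ)^{-1}\sum_{j\in\oJ}\gamma(s,\chi\eta_j,\psi)\,\eta_j(k^{-1}),$$
and $\widetilde\gamma_J$ is obtained from $\widetilde\gamma$ in the same way. The mean of $\eta_j(zk)^{-1}$ over $j\in\oJ$ is $\one_J(zk)$, so \eqref{gamma int} gives
\begin{equation}\label{partial int}
\begin{aligned}
\gamma_J(1-s,\chi^{-1},\psi,k)&=\Ga\bigl(s,\chi\one_{Jk^{-1}}\bigr),\\
\widetilde\gamma_J(1-s,\chi^{-1},\psi,k)&=\Ga\bigl(s,\chi\gamma_\psi^{-1}\one_{Jk^{-1}}\bigr).
\end{aligned}
\end{equation}

\section{Genuine principal series representations}\label{sec ps}
\subsection{The covering group}
The group $\mG$ of \cite{Kub} is ${\rm SL}_2(\F)\times\roots_n$ with the product $(g,\epsilon)(g',\epsilon')=(gg',c(g,g')\epsilon\epsilon')$, where
$$c(g,g')=\left(\frac{\kx(gg')}{\kx(g)},\frac{\kx(gg')}{\kx(g')}\right)_n$$
and $\kx(g)$ is the first non-zero entry in the bottom row of $g$. We write $\un(x)$, $t(a)$ and $w$ for the elements $(g,1)$ with $g$ equal to
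$$\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad \begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
respectively. Multiplication on either side by an upper triangular unipotent matrix preserves $\kx$. Hence multiplication by $\un(x)$ never changes the second coordinate, and ${\rm N}=\{\un(x)\}$ is a subgroup of $\mG$.

\begin{lem}\label{relations}
For $a,b,z\in\F^*$,
\begin{gather}
t(a)t(b)=(b,a)_n\,t(ab),\qquad w\,t(a)=t(a^{-1})\,w,\qquad w^2=t(-1),\label{torus}\\
w\,\un(-z^{-1})\,w=\un(z)\,t(z)\,w\,\un(z).\label{bruhat}
\end{gather}
\end{lem}
\begin{proof}
Both sides of \eqref{bruhat} lie over $\left(\begin{smallmatrix}-1&0\\-z^{-1}&-1\end{smallmatrix}\right)$. Their second coordinates are $(z^{-1},z^{-1})_n$ and $(-1,z^{-1})_n$, which are equal. The identities \eqref{torus} also hold in ${\rm SL}_2(\F)$, and the second coordinates of $t(a)t(b)$, $wt(a)$, $t(a^{-1})w$ and $w^2$ are $(b^{-1},a^{-1})_n$, $(a,-a^2)_n=(a,a)_n$, $(-1,a)_n$ and $1$.
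\end{proof}

\subsection{Representations}\label{reps}
Let $\mH=\{\epsilon\, t(a)\mid \epsilon\in\roots_n,\ a\in\F^*\}$ and put $|\epsilon\, t(a)|=|a|$. By \eqref{torus}, $t(a)$ and $t(b)$ commute exactly when $(a,b)_d=1$. So the center of $\mH$ lies over $\F^{*d}$, and the subgroup $\mM$ lying over $J$ is maximal abelian.

Let $(\sigma,V)$ be a smooth irreducible representation of $\mH$ which is genuine, meaning that each $\epsilon\in\roots_n$ acts by the scalar $\epsilon$. It is finite dimensional, and we write $\chi_\sigma$ for its central character. Put $\sigma_s(h)=|h|^s\sigma(h)$ and $\sigma^w(h)=\sigma(whw^{-1})$, so that $(\sigma_s)^w=(\sigma^w)_{-s}$. We abbreviate
$$\sigma[z]=\sigma\bigl(t(z)\bigr).$$
The map $c\mapsto\chi_\sigma(t(c))$ is a character of $\F^{*n}$. We say that a character $\chi$ of $\F^*$ is \emph{attached} to $\sigma$ if it extends this character. In that case $\sigma[cz]=\chi(c)\sigma[z]$ for $c\in\F^{*n}$, so Section \ref{tate int} applies to $\Phi=\sigma[\,\cdot\,]$.

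The principal series representation $\I(\sigma_s)$ consists of the smooth functions $f:\mG\to V$ with $f(h\un(x)g)=|h|\,\sigma_s(h)f(g)$ for $h\in\mH$. The group acts by right translations. We record the restriction of $f$ to the open cell as the locally constant function
$$\phi_f(y)=f\bigl(w\un(y)\bigr),\qquad y\in\F .$$
The space $\mH{\rm N}\backslash\mG$ is the projective line, and the open cell is the complement of the identity coset. Therefore $f\mapsto\phi_f$ identifies $\I_0=\{f\mid f(1)=0\}$ with $C_c^\infty(\F,V)$.

The intertwining operator $\A=\A_w(\sigma_s):\I(\sigma_s)\to\I((\sigma_s)^w)$ is given for ${\rm Re}(s)\gg0$ by
$$(\A f)(g)=\int_\F f\bigl(w\un(x)g\bigr)\,dx .$$
It is continued meromorphically along flat sections, that is, families $f_s\in\I(\sigma_s)$ whose restriction to the preimage of ${\rm SL}_2(\Of)$ is independent of $s$, see \cite[Section 7]{Mc}. All our results are identities of meromorphic functions, so we assume from now on that $\chi_s(\varpi^n)\neq1$ and that $s$ is not a pole of the intertwining operators involved.

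\begin{lem}\label{conv}
For $f\in\I(\sigma_s)$ and $y\in\F$,
$$\phi_{\A f}(y)=\int_{\F}\sigma_s[z]\,\phi_f(y+z)\,d^*z .$$
\end{lem}
\begin{proof}
Put $x=-z^{-1}$, so that $dx=|z|^{-1}d^*z$. By \eqref{bruhat},
$$f\bigl(w\un(x)w\un(y)\bigr)=|z|\,\sigma_s[z]\,\phi_f(y+z).$$
This proves the lemma for ${\rm Re}(s)\gg0$. Along a flat section, $\phi_{f_s}$ is constant on $y+\Pf^k$ for some $k$ independent of $s$. The integral over $z\in\Pf^k$ is continued by \eqref{reg}. The remaining integral is over the compact set $x\in\Pf^{1-k}$, so it converges for all $s$ and is entire.
\end{proof}

\subsection{Whittaker functionals}
Let $\Wh_\psi(\I(\sigma_s))$ be the space of functionals $\lambda$ on $\I(\sigma_s)$ with $\lambda(\un(x)f)=\psi(x)\lambda(f)$. The next lemma is standard, compare \cite{CS} and \cite[\S I.3]{KP}. We include its short proof.

\begin{lem}\label{whit}
For $f\in\I(\sigma_s)$ the vector
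$$W(f)=\int_{\Pf^{-r}}\phi_f(y)\psi(-y)\,dy\in V$$
is independent of $r$ for $r\gg0$. A Whittaker functional is determined by its restriction to $\I_0$, and $\xi\mapsto\xi\circ W$ is an isomorphism from $V^*$ to $\Wh_\psi(\I(\sigma_s))$.
\end{lem}
\begin{proof}
Call the integral $W_r(f)$. If $x\in\Pf^{-r}$ then $W_r(\un(x)f)=\psi(x)W_r(f)$. Fix $x_0$ with $\psi(x_0)\neq1$ and put
$$f'=(\psi(x_0)-1)^{-1}\bigl(\un(x_0)f-f\bigr)\in\I_0 .$$
For large $r$ we have $W_r(f)=W_r(f')$, which stabilizes because $\phi_{f'}$ has compact support. It follows that each $\xi\circ W$ is a Whittaker functional. Any Whittaker functional $\lambda$ satisfies $\lambda(f)=\lambda(f')$, so it is determined on $\I_0\cong C_c^\infty(\F,V)$. There it equals $\xi\circ W$ for exactly one $\xi$, by the uniqueness of Haar measure on $\F$.
\end{proof}

Along a flat section one value of $r$ serves for all $s$, since the functions $(f_s)'$ are fixed by a common open subgroup. Thus $\xi\circ W$ is the analytically continued Jacquet integral, denoted $J_{\sigma_s,\psi}(\xi)$ in \cite{Sz19}. We use the same letter $W$ for the corresponding map $\I((\sigma_s)^w)\to V$.

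\section{Shahidi local coefficients matrix}\label{sec slcm}
\subsection{Definition and an operator formula}
\begin{deff}[\cite{Sz19}]
The Slcm of $\sigma$ and $\psi$ with respect to a basis $\{\xi_a\}$ of $V^*$ is the matrix $\tau$ for which
$$\xi_a\circ W\circ\A=\sum_b\tau(a,b)\;\xi_b\circ W .$$
\end{deff}

Let $\Gamma(\sigma,s,\psi)=\Ga(s,\sigma[\,\cdot\,])\in{\rm End}(V)$. This is the precise meaning of \eqref{intro op}.

\begin{prop}\label{operator}
For every $n$ we have $W\circ\A=\Gamma(\sigma,s,\psi)\circ W$. Consequently, if $\xi_a\circ\sigma[z]=\sum_b m_{ab}(z)\,\xi_b$, then $\tau(a,b)=\Ga(s,m_{ab})$.
\end{prop}
\begin{proof}
The coordinates of both sides are Whittaker functionals, so it suffices to compare them at $f\in\I_0$. Take $r$ large, so that in particular $\phi_f$ is supported in $\Pf^{-r}$. For $y\in\Pf^{-r}$ only $z\in\Pf^{-r}$ contribute in Lemma \ref{conv}. Hence
$$W(\A f)=\int_{\Pf^{-r}}\sigma_s[z]\int_{\Pf^{-r}}\phi_f(y+z)\psi(-y)\,dy\,d^*z=\Bigl(\int_{\Pf^{-r}}\sigma_s[z]\,\psi(z)\,d^*z\Bigr)W(f).$$
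The order of integration may be changed because $\phi_f$ and $\psi$ are invariant under an open subgroup of $\F$, which makes the integral over $y$ a finite sum.
\end{proof}

\subsection{Relation with the partial factors}
In this subsection $4\nmid n$. Set
$$\chi_\psi=\begin{cases}\chi& n\text{ odd},\\ \chi\gamma_\psi^{-1}& n\text{ even},\end{cases}\qquad\qquad
\eta'_x=\begin{cases}\eta_x& n\text{ odd},\\ \eta_x^{(d+1)/2}& n\text{ even},\end{cases}$$
and write $\langle x,y\rangle=\eta'_x(y)$. This pairing is a power of $(x,y)_d$, so it is anti-symmetric and trivial on $J\times J$ and on $K\times K$. In both cases
\begin{equation}\label{twist}
(x,y)_n\,\chi_\psi(xy)=\langle x,y\rangle\,\chi_\psi(x)\chi_\psi(y).
\end{equation}
This is clear for odd $n$. For even $n$ it says that $(x,y)_n(x,y)_2=(x,y)_d^{(d+1)/2}$, and by \eqref{hilbert} both sides are $(x,y)_n^{d+1}$.

By \eqref{torus} and \eqref{twist}, $\epsilon\, t(j)\mapsto\epsilon\chi_\psi(j)$ is a genuine character of $\mM$ for every $\chi$. Since characters of $\F^{*d}$ extend to $\F^*$, we can choose $\chi$ such that
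\begin{equation}\label{central}
\chi_\sigma\bigl(t(c)\bigr)=\chi_\psi(c)\qquad\text{for all }c\in\F^{*d}.
\end{equation}
The Stone--von Neumann theorem, \cite[Theorem 3.1]{We}, states that $\sigma$ is induced from any extension of $\chi_\sigma$ to a maximal abelian subgroup. So we may take for $V$ the space of functions $v:\mH\to\C$ with
$$v\bigl(\epsilon\, t(j)h\bigr)=\epsilon\chi_\psi(j)v(h),\qquad \epsilon\in\roots_n,\ j\in J,$$
on which $\mH$ acts by right translations. For $x\in\F^*$ define $\xi_x\in V^*$ by $\xi_x(v)=\chi_\psi(x)^{-1}v(t(x))$. By \eqref{torus} and \eqref{twist},
$$v\bigl(t(x)t(z)\bigr)=\chi_\psi(x)\chi_\psi(z)\,\langle z,x\rangle\,\xi_{xz}(v).$$
Reading this once as a right translation and once as a left translation, we get
\begin{equation}\label{two rules}
\xi_x\circ\sigma[z]=\chi_\psi(z)\langle z,x\rangle\,\xi_{xz},\qquad\qquad \xi_{jx}=\langle j,x\rangle\,\xi_x\quad(j\in J).
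\end{equation}
By the second rule, $\xi_x$ depends only on $x\F^{*d}$. Since $\oK$ represents the cosets of $J$ in $\F^*$, the functionals $\xi_a$ with $a\in\oK$ form a basis of $V^*$. This is the basis used in \cite{Sz19}, and $\tau_L(a,b,\chi,s,\psi)$ denotes the resulting Slcm.

\begin{thm}[{Szpruch, \cite[Theorem 5.12]{Sz19}}]\label{main}
Suppose that $4\nmid n$. For every genuine smooth irreducible representation $\sigma$ of $\mH$, every character $\chi$ satisfying \eqref{central} and all $a,b\in\oK$,
$$\tau_L(a,b,\chi,s,\psi)=\begin{cases}\gamma_J(1-s,\chi^{-1}\eta_{ab},\psi,ab^{-1})& n\text{ odd},\\[2pt]
\widetilde\gamma_J(1-s,\chi^{-1}\eta'_{ab},\psi,ab^{-1})& n\equiv2\pmod 4 .\end{cases}$$
\end{thm}
\begin{proof}
Given $a\in K$ and $z\in\F^*$, write $az=jb$ with $j\in J$ and $b\in K$. The class of $b$ in $\oK$ is determined by the condition $z\in Jba^{-1}$. Since the pairing is trivial on $K\times K$, we have $\langle j,b\rangle=\langle z,b\rangle$. Thus \eqref{two rules} gives
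$$\xi_a\circ\sigma[z]=\chi_\psi(z)\langle z,a\rangle\langle z,b\rangle\,\xi_b=\chi_\psi(z)\,\eta'_{ab}(z)^{-1}\,\xi_b .$$
In other words, $m_{ab}=\chi_\psi\,(\eta'_{ab})^{-1}\,\one_{Jba^{-1}}$ for all $a,b\in\oK$. By Proposition \ref{operator} the $(a,b)$ entry of the Slcm is $\Ga(s,m_{ab})$. This is the stated partial factor, by \eqref{partial int} applied to the character $\chi(\eta'_{ab})^{-1}$ and to $k=ab^{-1}$.
\end{proof}

\section{Plancherel measure}\label{sec pl}
\subsection{Definition and an integral formula}
In this section $n$ is arbitrary. Let $\A'=\A_{w^{-1}}((\sigma_s)^w)$ be the intertwining operator from $\I((\sigma_s)^w)$ to $\I(\sigma_s)$ defined with $w^{-1}$ in place of $w$. For generic $s$ every endomorphism of $\I(\sigma_s)$ is a scalar, see \cite[Section 7]{Mc}. The Plancherel measure is the rational function of $q^{-s}$ given by
$$\A'\circ\A=\mu_n(\sigma,s)^{-1}\,{\rm Id}.$$
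Put $\kappa={\rm vol}(\Of^*)=q^{e(\psi)/2}(1-q^{-1})$.

\begin{thm}\label{plan int}
Let $\chi$ be attached to $\sigma$. For ${\rm Re}(s)\gg0$,
\begin{equation}\label{plan formula}
\mu_n(\sigma,s)^{-1}=\kappa\int_{\Of\cap\F^{*n}}\chi_s(u)\ord(u^{-1}-1)\,d^*u .
\end{equation}
\end{thm}
\begin{proof}
By \eqref{torus} we have $w^{-1}=t(-1)^{-1}w$, $(\sigma_s)^w[z]=\sigma_s[z^{-1}]$ and $t(-y^{-1})t(y)=t(-1)$. So for $g\in\I((\sigma_s)^w)$, Lemma \ref{conv} with $z=-y$ gives
$$\phi_{\A'g}(0)=\int_\F\sigma_s[-1]^{-1}\sigma_s[-y^{-1}]\,\phi_g(-y)\,d^*y=\int_\F\sigma_s[y]^{-1}\phi_g(-y)\,d^*y .$$
Take $g=\A f$, where $\phi_f=\one_\Of\cdot v$ with $v\in V$ arbitrary. By Lemma \ref{conv} again, $\phi_g(-y)=\int_{y+\Of}\sigma_s[z]v\,d^*z$. Separating $y\notin\Of$ from $y\in\Of$ we obtain $\mu_n(\sigma,s)^{-1}{\rm Id}=S_1+S_2$, where
$$S_1=\int_{\F\setminus\Of}\int_{y+\Of}\sigma_s[y]^{-1}\sigma_s[z]\,d^*z\,d^*y,\qquad
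S_2=\int_\Of\sigma_s[y]^{-1}d^*y\int_\Of\sigma_s[z]\,d^*z .$$
In both terms we shall substitute $z=yu$, use
$$\sigma_s[y]^{-1}\sigma_s[yu]=(y,u)_n\,\sigma_s[u],$$
and integrate over $y$ first.

In $S_1$ the domain becomes $u\in1+\Pf$, $-\ord(1-u)\leq\ord y<0$. It has finite measure and the integrand is bounded. For fixed $u\neq1$ the variable $y$ runs over a fundamental domain for the compact group $\F^*/(1-u)^\Z$, whose volume is $\kappa\ord(1-u)$. Since $(1-u,u)_n=1$, the function $(\cdot,u)_n$ is a character of this group. It is trivial exactly when $u\in\F^{*n}$, and then $\sigma_s[u]$ is the scalar $\chi(u)$. As $\ord(1-u)$ vanishes for units outside $1+\Pf$, we get
$$S_1=\kappa\int_{\Of^{*n}}\chi(u)\ord(1-u)\,d^*u .$$

For $S_2$ put $X=\chi_s(\varpi^n)$ and $D=\Of\setminus\Pf^n$. By \eqref{reg},
$$(1-X^{-1})(1-X)\,S_2=\int_{\F^*}\sigma_s[u]\int_{D\cap u^{-1}D}(y,u)_n\,d^*y\,d^*u .$$
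Suppose that the inner integral is non-zero. Its domain is stable under $\Of^*$, so $(\cdot,u)_n$ is trivial on $\Of^*$. By local class field theory $\F(\sqrt[n]{u})/\F$ is then unramified, and hence $n\mid\ord u$. The domain is non-empty, so $-n<\ord u<n$. Thus $u$ is a unit, and the inner integral is that of a character of the compact group $\F^*/\varpi^{n\Z}$, of volume $n\kappa$. It follows that the right hand side equals $n\kappa\int_{\Of^{*n}}\chi(u)\,d^*u$. For $|X|<1$ we have $(1-X^{-1})^{-1}(1-X)^{-1}=-\sum_{k\geq1}kX^k$, and so
$$S_2=-\kappa\sum_{k\geq1}nk\,X^k\int_{\Of^{*n}}\chi(u)\,d^*u=-\kappa\int_{\Pf\cap\F^{*n}}\chi_s(u)\ord(u)\,d^*u .$$
Finally, $\ord(u^{-1}-1)$ equals $\ord(1-u)$ on $\Of^*$ and $-\ord u$ on $\Pf$.
\end{proof}

\subsection{Averaging formulas}
By Theorem \ref{plan int} the Plancherel measure depends only on an attached character $\chi$, and we may denote it by $\mu_n(\chi,s)$. Every character of $\F^*$ is attached to some $\sigma$. The degree of the cover enters \eqref{plan formula} only through the domain of integration, which gives the following.

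\begin{cor}\label{average}
Let $m\mid n$. Let $E$ be a finite group of characters of $\F^*$ whose common kernel intersects $\F^{*m}$ in $\F^{*n}$. Then
$$\mu_n(\chi,s)^{-1}=(\#E)^{-1}\sum_{\eta\in E}\mu_m(\chi\eta,s)^{-1}.$$
\end{cor}
\begin{proof}
Insert $\one_{\F^{*n}}=\one_{\F^{*m}}\cdot(\#E)^{-1}\sum_{\eta\in E}\eta$ into \eqref{plan formula}.
\end{proof}

The dual group of $\F^*/\F^{*n}$ may always be taken as $E$. If $4\nmid n$ and $m\equiv n\pmod 2$, then $\F^{*d}\cap\F^{*m}=\F^{*n}$, so the dual group of $\F^*/\F^{*d}$ may be taken as well. For $m=n/d$ this choice gives \cite[Theorem 6.1]{Sz19}, and for general $m$ it gives \cite[Corollary 6.2]{Sz19}.

\subsection{An explicit formula}
As usual, $L(s,\chi)$ is $(1-\chi_s(\varpi))^{-1}$ for unramified $\chi$ and $1$ otherwise.

\begin{cor}\label{explicit}
For every $n$ and every $\chi$,
$$\mu_n(\chi,s)^{-1}=|n|\,\mu_1(\chi^n,ns)^{-1}=|n|\,q^{e(\psi)-e(\chi^n)}\,\frac{L(ns,\chi^n)L(-ns,\chi^{-n})}{L(1-ns,\chi^{-n})L(1+ns,\chi^n)} .$$
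\end{cor}
\begin{proof}
Substitute $u=x^n$ in \eqref{plan formula}. This map is $n$-to-one and $d^*u=|n|\,d^*x$. We have
$$\ord(x^{-n}-1)=\sum_{\epsilon\in\roots_n}\ord\bigl((\epsilon x)^{-1}-1\bigr),$$
and the $n$ summands contribute equally, since $\chi_s(x^n)$ is invariant under $x\mapsto\epsilon x$. Hence
$$\mu_n(\chi,s)^{-1}=|n|\,\kappa\int_\Of\chi_s(x^n)\ord(x^{-1}-1)\,d^*x ,$$
which is the first equality. With $X=\chi_s(\varpi^n)$, the last integral is
$$\sum_{k\geq1}\int_{1+\Pf^k}\chi^n(x)\,d^*x+\frac1{(1-X)(1-X^{-1})}\int_{\Of^*}\chi^n(x)\,d^*x .$$
The $k$-th summand is $q^{e(\psi)/2-k}$ if $k\geq e(\chi^n)$ and $0$ otherwise. If $\chi^n$ is ramified, the integral over $\Of^*$ vanishes and we obtain $\mu_n(\chi,s)^{-1}=|n|\,q^{e(\psi)-e(\chi^n)}$. If $\chi^n$ is unramified we obtain
$$|n|\,q^{e(\psi)}\Bigl(q^{-1}+\frac{(1-q^{-1})^2}{(1-X)(1-X^{-1})}\Bigr)=|n|\,q^{e(\psi)}\,\frac{(1-q^{-1}X)(1-q^{-1}X^{-1})}{(1-X)(1-X^{-1})},$$
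as required.
\end{proof}

For $4\nmid n$ this recovers \cite[Theorem 6.7]{Sz19}. When $\chi^n$ is ramified, the constant is given there as an average over the characters of $\F^*/\F^{*d}$. That expression results from applying Corollary \ref{explicit} to each term of Corollary \ref{average} with $m=n/d$. The average therefore equals $|n|\,q^{e(\psi)-e(\chi^n)}$.

\subsection{A remark on the case $4\mid n$}
The hypothesis $4\nmid n$ was used only to write down the basis in Theorem \ref{main}. For any $n$, and $\chi$ attached to $\sigma$, the function $\chi(z)^{-1}\sigma[z]$ factors through $\F^*/\F^{*n}$. Expanding it in the characters $\eta$ of this finite group and using \eqref{gamma int}, we find
$$\Gamma(\sigma,s,\psi)=\sum_{\eta}\gamma\bigl(1-s,(\chi\eta)^{-1},\psi\bigr)P_\eta,\qquad
P_\eta=\frac{1}{[\F^*:\F^{*n}]}\sum_{z\in\F^*/\F^{*n}}(\chi\eta)(z)^{-1}\sigma[z].$$
The operators $P_\eta$ do not depend on $s$. By Proposition \ref{operator}, the entries of every Slcm are thus linear combinations of Tate $\gamma$-factors. This includes the case where both $4$ and $p$ divide $n$, which is not treated in \cite{GoSz} or \cite{Sz19}.

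\end{document}
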